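# Parametric Markov theorem for transversal links

Claude

*Autonomous unpublished manuscript*

**Abstract.** For any open book, possibly rational, supporting a contact 3-manifold, the space of transversal links is weakly homotopy equivalent to the subspace of links which are braided outside the binding. Ordinary positive Markov moves suffice to braid a family with any number of parameters. Up to deformation, the only relations between these moves are cancellation and commutation.

---

Bennequin [2] proved that a transversal link in the standard contact $\mathbb R^3$ can be transversally isotoped to a closed braid. Orevkov and Shevchishin [6], and independently Wrinkle [10], showed that this braid is unique up to conjugation and positive (de)stabilization. Pavelescu [7] extended both theorems to arbitrary open books, and So [9] extended the first one to rational open books.

These results describe the path components of the space $\mathcal T$ of transversal links. Our aim is to describe its whole weak homotopy type. Braids alone are not enough for this. Indeed, the family of Hopf fibers $s\mapsto e^{is}p$, $p\in S^3$, cannot be deformed off the binding, since its initial points cover $S^3$ with degree one. We therefore call a transversal link *monotone* if it is positively transverse to the pages at all its points outside the binding.

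**Theorem 1.** *For any open book, ordinary or rational, and any contact form supported by it, the inclusion of the space $\mathcal B$ of monotone links into $\mathcal T$ is a weak homotopy equivalence.*

The second theorem says how far one can go with the usual moves. A *Markov family* consists of braids, except over an immersed hypersurface with normal crossings in the parameter space, called the *wall*. Crossing a sheet of the wall is a positive Markov move or its inverse (see Definition 2).

**Theorem 2.** *Let $\gamma$ be a smooth family of transversal links over a compact manifold $P$, whose restriction to $\partial P$ is a Markov family. Then $\gamma$ is homotopic rel $\partial P$ to a Markov family in each of the following cases:*

*(a) all links over $\partial P$ are braids (for instance, $\partial P=\emptyset$);*

*(b) $\dim P\le2$.*

*The bound in (b) is sharp.*

When $P$ is a point or an interval, (a) gives the theorems quoted above, and also the transversal Markov theorem for rational open books. Part (b) gives all relations between the moves.

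**Corollary.** *Two sequences of braid isotopies and positive (de)stabilizations with the same ends define homotopic paths in $\mathcal T$ if and only if they are related by*

1. *deformations through such sequences;*
2. *inserting or deleting a move followed by its inverse;*
3. *interchanging two moves, by passing through an instant when they occur simultaneously at distinct points of the binding.*

We know of no earlier results of this kind for more than one parameter. The plan of wrinkling bad arcs and pushing the unshadowed ones across the axis comes from [2] and [6]. Wrinkling them off the skeleton is an idea of [7]. The proof in [6] uses the list of singularities of a generic one-parameter family of diagrams. Our main new tools, Lemmas 2 and 4, require no genericity of the family.

We now fix the terminology. An *open book* on a closed oriented 3-manifold $M$ consists of a link $B$ and a fibration $\theta:M\setminus B\to\mathbb R/2\pi\mathbb Z$. Each component of $B$ must have a tubular neighborhood with positive coordinates $(w,z)$, $w=re^{i\phi}$, in which
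$$\theta=m\phi+kz,\qquad m,k\in\mathbb Z,\quad m\ge1 .$$
The open book is *ordinary* if $m=1$ for all components, and *rational* in general [1]. A positive contact form $\alpha$ is *supported* by it if $\alpha(\partial_z)>0$ on $B$ and $d\theta\wedge d\alpha>0$ on $M\setminus B$. We also admit the classical case $M=\mathbb R^3$, $B=Oz$, $\theta=\phi$, $\alpha=(dz+r^2d\theta)/(1+r^2)$.

Let $S$ be a finite disjoint union of circles $\mathbb R/2\pi\mathbb Z$ with coordinate $s$. A prime denotes $d/ds$. The space $\mathcal T$ consists of the embeddings $\gamma:S\to M$ with $\alpha(\gamma')>0$ and carries the $C^\infty$ topology. A *braid* is a monotone link disjoint from $B$.

A *family* is a continuous map $P\to\mathcal T$, written as $\gamma:P\times S\to M$, and a *deformation* is a homotopy of such maps. Through $\gamma$, functions on $M$ are regarded as functions on $P\times S$. All constructions below keep smooth families smooth.

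We turn to the proofs. The following observation will be used twice.

**(E)** *If families of curves $\gamma_n$ converge uniformly to a family $\gamma$, have uniformly bounded speed, and satisfy $\alpha(\gamma_n')\ge c>0$, then they consist of embeddings for large $n$.*

Indeed, comparing $\alpha$ with a constant form in a chart shows that these curves are injective on all arcs of some fixed length. Points farther apart stay distinct by uniform convergence.

Let $X$ be the vector field on $M\setminus B$ which is tangent to the pages and satisfies $\iota_Xd\alpha=\alpha$ on them. The *skeleton* $\Sigma$ is the set of points whose forward trajectory stays away from $B$.

**Lemma 1** (cf. [4]). *The skeleton is compact. The coordinates $(w,z)$ can be chosen so that they identify $M\setminus\Sigma$ with $\mathbb C\times B$, and so that $\theta=m\phi+kz$ and*
$$\alpha=h\,(dz+u\,d\theta),\qquad h>0,\quad \partial_rh<0,\quad u>0,\quad \partial_ru>0\quad\text{for } r>0. \tag{1}$$
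*The form $u\,d\theta$ is smooth and vanishes along $B$.*

*Proof.* For $\mathbb R^3$ we have $\Sigma=\emptyset$ and $u=r^2$. In general, the field $T=\partial_z-\frac km\partial_\phi$ is tangent to the pages, and $\alpha(T)>0$ near $B$. Denote its flow by $T^\ell$. For small $w$, define $\ell(v)$, $0\le v\le1$, by requiring that $\ell(0)=0$ and that the curve $v\mapsto T^{\ell(v)}(vw,z)$ be Legendrian. This differential equation depends smoothly on $(w,z)$. The map $(w,z)\mapsto T^{\ell(1)}(w,z)$ is a diffeomorphism near $B$ which fixes $B$, preserves $\theta$, and takes radial segments to Legendrian curves.

So we may assume $\alpha(\partial_r)=0$ near $B$. Then $\alpha=h(dz+u\,d\theta)$ with $h=\alpha(T)$, and $u\,d\theta=\alpha/h-dz$ vanishes along $B$. The conditions $d\theta\wedge d\alpha>0$ and $\alpha\wedge d\alpha>0$ read $\partial_rh<0$ and $\partial_ru>0$. Hence $X=(h/\partial_rh)\,\partial_r$ points towards $B$.

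Rescale $X$ to equal $-\partial_r$ near $B$. Its backward flow is complete and extends the coordinates to $M\setminus\Sigma$. There $h\neq0$ because $X\ne0$, so the same computation gives (1). ∎

**Definition 1.** A tangent vector $v$ to $M\setminus B$ is *bad* if $\alpha(v)>0$ and $d\theta(v)\le0$. For a family $\gamma$ put
$$W=\gamma^{-1}(B),\qquad Z=\{(p,s)\notin W:\ \theta'(p,s)\le0\}.$$
The points of $Z$ are also called *bad*. A point $q=(w,z)\in M\setminus\Sigma$ is *shadowed* by each point of the segment $\{(tw,z):0\le t\le1\}$.

By (1), $dz$ is positive on bad vectors outside $\Sigma$, and $z'>0$ on $W$.

Next we choose a model for the Markov move. Fix a smooth function $\sigma$ equal to $0$ on $(-\infty,-1]$ and to $2\pi$ on $[1,\infty)$, with positive derivative in between and $\sigma(0)=\pi$. For $\zeta=\tau+i\psi$ put
$$H(\zeta)=e^{-1/|\zeta|^2}e^{ia_0},\qquad a_0=\begin{cases}\sigma(\psi/\tau),&\tau>0,\\ 0,&\tau\le0.\end{cases}$$
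The function $H$ is smooth on $\mathbb C$, vanishes only at $0$, and is flat there. Its argument varies only in the sector $|\psi|\le\tau$, and
$$|\partial_\tau a_0|\le\partial_\psi a_0. \tag{2}$$

**Definition 2.** A family is *standard* along an open and closed subset $W_0$ of $W$ if near $W_0$ we have $w=\Lambda\cdot H(\zeta)$, where $\Lambda\neq0$ and $\zeta=\tau+i\psi$ are functions satisfying
$$\psi'>|\tau'|,\qquad m(\arg\Lambda)'+kz'>0\qquad\text{on } W_0. \tag{3}$$
These functions are to have the same regularity as $\gamma$. If $W_0=W$, the family is called *standard*.

A *Markov family* is a smooth standard family with $Z=\emptyset$ which is generic in the following sense. For every $j\geq 1$, the origin is a regular value of the map
$$(p,s_1,\dots,s_j)\mapsto(\zeta(p,s_1),\dots,\zeta(p,s_j)),\qquad s_1,\dots,s_j \text{ distinct},$$
and of its restriction over $\partial P$.

By (2) and (3), a standard family has no bad points near $W$, so $Z$ is compact. Each of its links meets $B$ in finitely many points.

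For a Markov family, $W\to P$ is an immersion of codimension one with normal crossings. This is the wall. Near a point of $W$, the curve $s\mapsto\zeta(p,s)$ meets the real axis at a single point $t(p)$, and the corresponding sheet of the wall is $\{t=0\}$. For $t<0$ the curve misses the sector $|\psi|\le\tau$, so $\phi=\arg\Lambda$. For $t>0$ it crosses the sector, and $\phi$ gains $2\pi$ while $z$ increases. Thus the strand acquires an ascending positive turn around $B$, which is the positive Markov move.

**Lemma 2.** *Let $\gamma$ be a family and let $A\subset\gamma^{-1}(M\setminus\Sigma)$ be compact, with $A\cap W$ open in $W$ and $z'>0$ on $A$. Suppose that for $(p,s)\in A$ and $s_1\ne s$, the point $\gamma(p,s_1)$ does not shadow $\gamma(p,s)$, and $z(p,s_1)\ne z(p,s)$ if $(p,s_1)\in A$.*

*Let $U\supset A$ and $V\supset Z\setminus A$ be open, and let $\eta>0$. Then $\gamma$ can be deformed to a family $\tilde\gamma$, changing only $w$ and only in $U$, so that:*

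*(i) $\tilde Z\subset V$, and the bad points of all intermediate families lie in $Z\cup\tilde Z$;*

*(ii) $\tilde W$ is the disjoint union of $W\setminus A$, near which nothing changes, and a compact set along which $\tilde\gamma$ is standard;*

*(iii) if $A\cap W=\emptyset$, then $\tilde r\le r$, and $|\tilde\phi-\phi|<\eta$ on $\tilde Z$, angles being compared modulo $2\pi$.*

*Proof.* We first push a neighborhood of $A$ onto $B$, and then wind it rapidly around $B$.

Shrink $U$ so that $\gamma(\bar U)$ misses $\Sigma$, $z'>0$ on $\bar U$, and $\bar U\cap W\subset A$. Suppose $w$ is multiplied by a smooth function with values in $[0,1]$, equal to $1$ outside $U$. This preserves transversality, because $z'+u\theta'$ is affine in $u$ and positive at $u=0$.

For small $U$ it also preserves injectivity. Otherwise, in the limit as $U$ shrinks to $A$, we get $(p,s)\in A$ and $s_1$ with $z(p,s_1)=z(p,s)$. Here $s_1\ne s$ since $z'>0$, and so $(p,s_1)\notin A$. The second point was therefore not moved, and it shadows the first, a contradiction.

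Choose a smooth $\tau:P\times S\to[-2,3]$ equal to $3$ near $A$ and to $-2$ outside a compact subset of $U$. Choose a nonincreasing $\nu(\tau)$ which equals $1$ near $-2$ and vanishes exactly for $\tau\ge-1$. The first stage is the linear deformation of $w$ to $\nu(\tau)w$. It creates no bad points.

For the second stage, take $\mu(\tau)\in[0,1]$ equal to $0$ for $\tau\le1$ and to $1$ for $\tau\ge2$. Set
$$a(\tau,\psi)=(1-\mu)a_0+\mu\cdot(\psi+\pi),\qquad |\psi|\le\pi .$$
Then $e^{ia}$ is smooth on the cylinder $[-2,3]\times\mathbb R/2\pi\mathbb Z$ minus the origin. Choose a smooth $\rho\ge0$ on this cylinder such that:

- $\rho=0$ wherever $\nu\ge\frac12$, and $\rho=1$ for $\tau\ge2$;
- $\rho=|H|$ near the origin, and $\rho>0$ at all other points with $\tau\ge-1$.

Choose $\chi\ge0$ on $P\times S$, supported in $V\cap\{|\tau|<1\}$ and positive on the compact set $Z\cap\{\tau=0\}$. For a large integer $N$ put
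$$\psi=Ns-\phi,\qquad \tilde\phi=\phi+a(\tau,\psi)+N^{-1/2}\chi\sin\psi,\qquad \tilde w=(\nu r+\varepsilon\rho)\,e^{i\tilde\phi}.$$
Where $\tau\ge2$ this reads $\tilde w=-\varepsilon e^{iNs}$, which makes sense on $W$ as well. For $\varepsilon=0$ we recover $\nu w$. Since $\mathcal T$ is open, once $N$ is fixed we may let $\varepsilon$ grow from $0$ to a small positive value. The sets $\tilde W$ and $\tilde Z$ do not depend on $\varepsilon>0$.

Where $\tau\ge2$ we have $\tilde\theta'=mN+kz'>0$. The set $D=\bar U\cap\{\tau\le2\}$ is compact and misses $W$, so $\psi'=N+O(1)$ on it. Using (2), $|d\mu/d\tau|\le C\sqrt\mu$ and $\partial_\psi a\ge\mu$, we get
$$a'\ge\tfrac N2\,\partial_\psi a-C_1\sqrt\mu\ge\tfrac N4\,\partial_\psi a-C_1^2/N .$$
Hence, uniformly on $D\setminus\tilde W$,
$$\tilde\theta'\ge\theta'+m\left(\tfrac N4\,\partial_\psi a+N^{1/2}\chi\cos\psi\right)-O(N^{-1/2}). \tag{4}$$
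On the compact set $D\setminus V$ we have $\theta'>0$ and $\chi=0$. This proves (i) for large $N$.

The zeros of $\tilde w$ in $U$ form the set $\{\tau=\psi=0\}$. Near it $\tilde w=\Lambda H(\tau+i\psi)$, where $\Lambda=\varepsilon\exp i(\phi+N^{-1/2}\chi\sin\psi)$. On this set
$$m(\arg\Lambda)'+kz'=\theta'+mN^{1/2}\chi+O(N^{-1/2}),$$
which is positive for large $N$ by the choice of $\chi$. This proves (ii).

Finally, (4) shows that $\partial_\psi a=O(N^{-1/2})$ on $\tilde Z\cap D$. At the points of this set with $\tau>0$, both $\mu$ and the derivative of $\sigma$ at $\psi/\tau$ therefore tend to zero. So $a$ tends to $0$ modulo $2\pi$, uniformly on $\tilde Z\cap D$. If $A\cap W=\emptyset$, then $r$ is bounded below on $\bar U$, and $\tilde r\le r$ for small $\varepsilon$. This proves (iii). ∎

**Lemma 3.** *A family which is monotone over $\partial P$ can be deformed to a standard family, remaining monotone over $\partial P$. In cases (a) and (b) of Theorem 2, the deformation can be chosen fixed over $\partial P$.*

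*Proof.* Apply Lemma 2 with $A=W$ and $V=(P\setminus\partial P)\times S$. In case (a) we can take $U\subset V$. It remains to treat (b).

We may assume that $\gamma$, $\Lambda$, $\zeta$ do not depend on the coordinate $v\in[0,3]$ of a collar of $\partial P=\{v=0\}$. For $\zeta\ne0$, the number $H(\zeta)$ is never a positive multiple of $\zeta$. Indeed, $\psi\operatorname{Im}H\le0$, and $\tau H<0$ when $\psi=0$. So $W$ does not change under the small perturbation
$$w=\Lambda\,(H(\zeta)-\varepsilon\chi\zeta),$$
where $\chi\ge0$ is supported near $W$, in $\{1<v<3\}$, and is positive on $W\cap\{v=2\}$. Now $w'\ne0$ on $W$ near $v=2$.

Let $P_1=P\setminus\{v<2\}$. The condition $w=w'=0$ has codimension $4>\dim(P\times S)$. After a further small perturbation over the interior of $P_1$, we thus have $w'\ne0$ on all of $W$ over $P_1$.

Near this part of $W$ put $\Lambda_1=iw'$ and $\zeta_1=iw/w'$, so that $\zeta_1'=i$ on $W$. Near $v=2$, the function $\zeta_1$ is a smooth multiple of $\zeta$, and on $W$ the ratio $\Lambda_1/\Lambda=-i\varepsilon\chi\zeta'$ has positive real part. Interpolate linearly between $(\Lambda,\zeta)$ and $(\Lambda_1,\zeta_1)$ there, with coefficients depending on $v$. We obtain functions $\Lambda\ne0$ and $\zeta$ near the whole of $W$, with
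$$\zeta^{-1}(0)=W,\qquad w=O(|\zeta|),\qquad \psi'>|\tau'| .$$
Multiply $\Lambda$ by $e^{iC(p)\psi}$, where $C\ge0$ vanishes for $v\le1$ and is large on $P_1$. Then (3) holds.

Let $\kappa$ be a cutoff function equal to $1$ near $0$. Deform $w$ linearly to
$$w+\kappa(|\zeta|/\delta)\,(\Lambda H(\zeta)-w).$$
Nothing changes for $v\le1$. Where something changes, $w=O(\delta)$ and $w'=O(1)$ throughout the deformation. By Lemma 1 and (E), we stay in $\mathcal T$ for small $\delta$. The old set $W$ is open and closed in the new one, and the family is standard along it. Apply Lemma 2 to the rest of the new set, which lies over the interior of $P$. ∎

**Definition 3.** A set $F\subset M\setminus B$ is *thin* if there are countably many $C^1$ submanifolds such that every $q\in F$ lies on one of them whose tangent space at $q$ contains no bad vector.

If $F$ is thin and $c$ is any curve, there are only countably many $s$ for which $c(s)\in F$ and $c'(s)$ exists and is bad. Indeed, each such $s$ is isolated in the preimage of one of the submanifolds.

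**Lemma 4** (wrinkling). *Let $\gamma$ be a standard family, $J\subset S$ a closed arc, and $Q\subset P\times J$ a compact set. Let $\Gamma\subset P\times(M\setminus B)$ be compact with thin fibers $\Gamma_p$. Let $Y$ be a vector field near $\gamma(Z\cap Q)$ with $d\theta(Y)=1$ and $\alpha(Y)>0$.*

*Then there is an arbitrarily $C^0$-small deformation along the trajectories of $Y$, supported arbitrarily near $Z\cap Q$, after which $\gamma(p,s)\notin\Gamma_p$ for all bad points $(p,s)\in Q$. The new bad set lies in any prescribed neighborhood of the old one.*

*Proof.* Choose $\chi:P\times S\to[0,1]$ equal to $1$ near $Z\cap Q$, with support $D$ in a small neighborhood of this set. Then $D$ misses $W$ and lies in $P\times J_1$ for a slightly larger arc $J_1$.

Let $Y^g$ be the flow of $Y$. For a function $g(s)$, the curve $Y^g\gamma$ has velocity $dY^g(\gamma')+g'Y$, on which $d\theta$ equals $\theta'+g'$. Fix $\delta>0$ such that, over $D$, the value of $\alpha$ on this velocity is at least $\delta$ whenever $|g|\le\delta$ and $g'\ge-\delta$. Consider the compact set
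$$\Gamma^*=\{(p,s,g)\in D\times[-\delta,\delta]:\ Y^g\gamma(p,s)\in\Gamma_p\}.$$

The function $b=\max(-\theta',0)$ vanishes near $W$, so it is continuous on $P\times S$. Choose smooth functions $F_n(p,s,g)$ supported in the $\frac1n$-neighborhood of $\Gamma^*$, with $0\le F_n\le b+\frac1n$ everywhere and $F_n>b$ on $\Gamma^*$. Let $f_n(p,s)$ be the solution of
$$f_n'=F_n(p,s,f_n)$$
which vanishes at the initial point of $J_1$.

We claim that $f_n\to0$ uniformly. Otherwise, by the Arzelà–Ascoli theorem, along a subsequence $p_n\to p$ and $f_n(p_n,\cdot)$ converges uniformly to a Lipschitz function $f\not\equiv0$. Wherever $f'$ exists, $0\le f'\le b(p,\cdot)$. Moreover, $f$ is constant near any $s$ with $(p,s,f(s))\notin\Gamma^*$.

So if $f'(s)>0$, then $(p,s,f(s))\in\Gamma^*$ and $\theta'+f'\le0$. At such an $s$ the curve $Y^f\gamma(p,\cdot)$ passes through $\Gamma_p$ with bad velocity. By thinness there are only countably many such $s$. Thus $f'=0$ almost everywhere and $f\equiv0$, a contradiction.

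Put $g_n=\chi f_n$. Then $g_n\to0$ and $-o(1)\le g_n'\le C$. By (E), the curves $Y^{tg_n}\gamma$, $0\le t\le1$, form a deformation for large $n$. At its end, a bad point in $D$ satisfies $\theta'\le o(1)$ for the old $\theta$, so it is close to $Z$.

In particular, a new bad point $(p,s)\in Q$ is close to $Z\cap Q$, and $g_n=f_n$ near it. If its image lay in $\Gamma_p$, we would have $\theta'+f_n'>\theta'+b\ge0$, and the point would not be bad. ∎

Call $\alpha$ *tame* if every forward trajectory of $X$ in $\Sigma$ converges to a zero of $X$.

**Lemma 5.** *(i) Let $L$ be a transversal link meeting $B$ in finitely many points. Then the set of points of $M\setminus(B\cup\Sigma)$ shadowed by non-bad points of $L$ is thin.*

*(ii) If $\alpha$ is tame, then $\Sigma$ is thin.*

*Proof.* (i) This is essentially the computation of [6, Lemma 5]. A point of $L\cap B$ shadows a plane $z=\mathrm{const}$, which has no bad tangent vectors.

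Cover the part of $L\setminus(B\cup\Sigma)$ where $\theta'>0$ by countably many short arcs, and take the surface swept out by the radial rays through each arc. At a point $q$ shadowed by a point $q_1$ of the arc, the tangent plane is spanned by $\partial_r$ and $e=\phi'\partial_\phi+z'\partial_z$. Both $\alpha$ and $d\theta$ vanish on $\partial_r$. Both are positive on $e$, since
$$z'+u(q)\theta'\ge z'+u(q_1)\theta'>0 .$$
So this plane contains no bad vector.

(ii) We have $\iota_Xd\alpha=\alpha-c\,d\theta$, and evaluation on the Reeb field gives $c>0$. Since $\alpha(X)=0$, it follows that $\mathcal L_X\alpha=\alpha-c\,d\theta$. Also $\mathcal L_Xd\theta=0$. Hence the images $v_t$ of a bad vector $v$ under the flow satisfy
$$\alpha(v_t)\ge e^t\alpha(v),\qquad t\ge0. \tag{5}$$

Let $\Phi$ be the time-one map and $q$ a zero of $X$. Let $E$ be the sum of the generalized eigenspaces of $d\Phi_q$ with eigenvalues of modulus at most $1$. The center-stable manifold theorem [8, Theorem III.7] gives a $C^1$ disc $N_q$ tangent to $E$ at $q$, and an open set $O_q\ni q$, such that $\Phi(N_q\cap O_q)\subset N_q$ and every point whose forward orbit stays in $O_q$ belongs to $N_q$.

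For a suitable norm and small $O_q$, the differential $d\Phi$ expands vectors tangent to $N_q\cap O_q$ by a factor at most $2<e$. By (5), no bad vector is tangent to $N_q$ at a point whose orbit stays in $O_q$. Cover the zeros of $X$ by finitely many $O_q$. Every orbit in $\Sigma$ eventually stays in one of them, so the submanifolds $\Phi^{-n}(N_q)$ satisfy Definition 3. ∎

The last lemma uses the standard method of comparing forms supported by the same open book [5].

**Lemma 6.** *Let $M$ be closed, and put $r=\infty$ on $\Sigma$. Let $\beta=f(r)\,d\theta$, where $f$ is nondecreasing, vanishes near $0$, and equals $1$ for $r\ge1$. There is a 1-form $\alpha_1$, equal to $\alpha$ for $r\le2$, with the following properties for large $K_0$. The forms*
$$\alpha_{t,K}=(1-t)\alpha+t\alpha_1+K\beta,\qquad (t,K)\in\Omega=\{t=0,\ K\ge0\}\cup\{0\le t\le1,\ K\ge K_0\},$$
*are supported contact forms, and $\alpha_{1,K_0}$ is tame. There are diffeomorphisms $G_\omega$, depending smoothly on $\omega\in\Omega$, which take $\ker\alpha_\omega$ to $\ker\alpha$ and equal the identity near $B$. Moreover, $G_{0,0}=\mathrm{id}$ and each $G_{0,K}$ preserves $\theta$.*

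*Proof.* Choose complex structures $j$ on the compact pages of $\{r\ge2\}$, smoothly in $\theta$, such that $z+ir$ is holomorphic for $r\le5$. By Stokes' theorem the pages have no closed components, so each carries a strictly subharmonic function. A partition of unity in $\theta$ gives a function $F_0$ which is strictly subharmonic on every page.

Put $F=\chi(r)F_0+Cg(r)$. Here $\chi=0$ for $r\le3$ and $\chi=1$ for $r\ge4$, while $g=0$ for $r\ge5$ and $\partial_r^2g>0$ on $[2,5)$. For large $C$, the function $F$ is strictly subharmonic on the pages. Generic one-parameter families of functions have only Morse and birth–death critical points [3]. So, after a small perturbation in $\{r>3\}$, it has finitely many critical points on each page.

The form $\lambda=-dF\circ j$ on the pages has $d\lambda>0$, and its Liouville field is a gradient of $F$. For $r\le3$ we have $\lambda=h_1(r)\,dz$ with $h_1>0$ and $\partial_rh_1<0$. Scale $F$ so that $h_1<h$ there. Extend $\lambda$ to a 1-form on $\{r\ge2\}$ and put
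$$\alpha_1=\kappa(r)\alpha+(1-\kappa(r))\lambda,$$
where $\kappa$ decreases from $1$ to $0$ inside $(2,3)$. On the pages, for $r\le3$, this is $dz$ times a positive function with negative $r$-derivative. Thus $d\alpha_1>0$ on the pages, and every trajectory of its Liouville field either reaches $B$ or converges to a critical point of $F$. Adding $K\beta$ changes nothing on the pages.

With $\alpha_t=(1-t)\alpha+t\alpha_1$ we have
$$\alpha_{t,K}\wedge d\alpha_{t,K}=\alpha_t\wedge d\alpha_t+K\,(f\,d\theta\wedge d\alpha_t+h\,\partial_rf\,dz\wedge dr\wedge d\theta). \tag{6}$$
The bracket is nonnegative, and positive for $r\ge1$. This gives the contact condition on $\Omega$.

Define $G_{t,K}$ by Gray's theorem, going from $(t,K)$ to $(0,K)$ and then to $(0,0)$. On the second segment, the Gray field $V\in\ker\alpha_{0,K}$ satisfies $\iota_Vd\alpha_{0,K}=\pm\beta$ on $\ker\alpha_{0,K}$. Hence $\beta(V)=0$, and $V=0$ where $\beta=0$. So $d\theta(V)=0$, as observed in [7]. ∎

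*Proof of Theorems 1 and 2.* The main point is the following assertion.

**(∗)** *A standard family which is monotone over $\partial P$ is homotopic rel $\partial P$ to a standard family without bad points.*

*Step 1. Reduction of (∗) to tame forms.* The form on $\mathbb R^3$ is tame, so let $M$ be closed. As $Z$ is compact, $\gamma$ is monotone over a closed collar of $\partial P$. Take $K_0$ in Lemma 6 so large that the links over this collar are transversal for every $\alpha_\omega$, $\omega\in\Omega$.

Let $c:P\to[0,1]$ equal $1$ on $\partial P$ and $0$ outside the collar. Let $\omega(v)$, $0\le v\le1$, be a smooth path in $\Omega$ from $(0,0)$ to $(1,K_0)$. The family
$$G_{\omega(v)}^{-1}\,G_{\omega(c(p)v)}\,\gamma(p,s)$$
is transversal for $\alpha_{\omega(v)}$, is standard, and equals $\gamma$ over $\partial P$. At $v=1$, apply (∗) for the tame form $\alpha_{1,K_0}$. We get a standard monotone family $\tilde\gamma$. For large $K$, it stays transversal as $\omega$ moves on from $(1,K_0)$ to $(1,K)$ and then to $(0,K)$.

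Applying $G_\omega$ throughout, we obtain a homotopy in $\mathcal T$ from $\gamma$ to $G_{0,K}\tilde\gamma$. Over $\partial P$ it equals $G_\omega\gamma$, with $\omega$ running along a path from $(0,0)$ to $(0,K)$. Hence $\gamma$ is homotopic rel $\partial P$ to the family $G_{0,K}\tilde\gamma$ extended by a collar carrying $G_\omega\gamma|_{\partial P}$. Since $\Omega$ is simply connected, we may replace the path by the segment $t=0$. The resulting family is standard and monotone.

From now on $\alpha$ is tame. The deformations in Steps 2–4 are supported near the current bad set, hence away from $\partial P$.

*Step 2. Removing bad points from the skeleton.* Cover $S$ by finitely many closed arcs $J$. Apply Lemma 4 to each $Q=P\times J$ in turn, with $\Gamma=P\times\Sigma$ and $Y$ a multiple of the Reeb field. This is allowed by Lemma 5(ii). By compactness, sufficiently small later wrinklings preserve what the earlier ones achieved. We obtain $\gamma(Z)\cap\Sigma=\emptyset$.

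*Step 3. Ordering the bad set.* Denote the present family by $\gamma_0$ and its polar coordinates by $\bar r,\bar\phi$. Choose a compact neighborhood $E$ of $Z$ on which $\gamma_0$ avoids $B\cup\Sigma$ and $z'>0$. The pairs of distinct points $x=(p,s)$, $y=(p,s_1)$ of $E$ with $z(x)=z(y)$ form a compact set. Since the links are embedded, there is $d>0$ such that all these pairs satisfy
$$|\bar\phi(x)-\bar\phi(y)|>2d\quad\text{or}\quad|\bar r(x)-\bar r(y)|>d. \tag{7}$$

Choose compact boxes $Q_1,\dots,Q_n$ whose interiors cover $Z$, and let $O$ be the union of these interiors. We take them so small that each $Q_i$ lies in the interior of a box $Q_i^+=P_i\times J_i\subset E$ on which $z(p,\cdot)$ is injective and $r_i\le\bar r\le r_i+d$ for some constant $r_i$. Number them so that $r_1\le\dots\le r_n$.

We shall construct standard families $\gamma_j$ which differ from $\gamma_0$ only in $w$ and only on $Q_1^+\cup\dots\cup Q_j^+$, and which satisfy
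$$Z_j\subset O\setminus(Q_1\cup\dots\cup Q_j),\qquad r\le\bar r\ \text{ on }E,\qquad |\phi-\bar\phi|<d\ \text{ on }Z_j. \tag{8}$$

Suppose $\gamma_{j-1}$ is given. We claim that no bad point $x=(p,s)\in Q_j$ is shadowed by another bad point $y=(p,s_1)$. Otherwise $x$ and $y$ have the same $z$ and $\phi$, so (7) and (8) give $|\bar r(x)-\bar r(y)|>d$. The point $y$ lies in some $Q_i$ with $i\ge j$, whence $\bar r(y)\ge r_j\ge\bar r(x)-d$. Therefore
$$\bar r(y)>\bar r(x)+d\ge r_j+d .$$
So $y$ lies in no $Q_i^+$ with $i<j$ and has not been moved. Thus $r(y)=\bar r(y)>r(x)$, and $y$ does not shadow $x$.

*Step 4. Clearing the box $Q_j$.* Let $\mathcal N$ be a compact neighborhood in $P\times(M\setminus(B\cup\Sigma))$ of the set
$$\{(p,\gamma_{j-1}(p,s)):\ (p,s)\in Z_{j-1}\cap Q_j\}.$$
Let $\Gamma$ consist of those $(p,q)\in\mathcal N$ for which $q$ is shadowed by some $\gamma_{j-1}(p,s_1)$ with $s_1\notin\operatorname{int}J_j$. This set is compact. For small $\mathcal N$, none of these shadowing points is bad, by Step 3 and the compactness of $Z_{j-1}$. So the fibers of $\Gamma$ are thin by Lemma 5(i).

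Apply Lemma 4 with $Q=Q_j$ and $Y=\partial_\phi/m$, with support inside $Q_j^+$. A small enough wrinkling preserves (8) for the index $j-1$, and takes the new set $A=Z\cap Q_j$ into $\mathcal N\setminus\Gamma$.

The set $A$ satisfies the hypotheses of Lemma 2. Indeed, the points with $s_1\notin\operatorname{int}J_j$ have not moved, so they do not shadow it, and distinct points of $J_j$ have distinct $z$. Apply Lemma 2 with $U\subset Q_j^+$ and
$$V=\{x\in O\setminus(Q_1\cup\dots\cup Q_j\cup W):\ |\phi(x)-\bar\phi(x)|<d-\eta\},$$
where $\eta$ is so small that $V\supset Z\setminus A$. The resulting family $\gamma_j$ is standard and satisfies (8). After $n$ steps the bad set is empty. This proves (∗).

*Step 5. Conclusion.* By Lemma 3 and (∗), every map $(D^l,\partial D^l)\to(\mathcal T,\mathcal B)$, $l\ge0$, is homotopic as a map of pairs to a map into $\mathcal B$. This is Theorem 1.

In cases (a) and (b) of Theorem 2, the same argument gives a smooth standard family with $Z=\emptyset$, homotopic to $\gamma$ rel $\partial P$. The genericity condition of Definition 2 holds over $\partial P$, hence near it. By the multijet transversality theorem, it holds everywhere after a small perturbation of $\zeta$ over the interior. The corresponding change of $w=\Lambda H(\zeta)$ preserves (3) and creates no bad points. The sharpness of (b) is shown in the Example below. ∎

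*Proof of Corollary.* Each of the three operations is a homotopy in $\mathcal T$. Conversely, by Theorem 2(b), a homotopy between two Markov paths can be taken to be a Markov family over a square. Its wall is an immersed curve with transverse double points, missing the two constant sides. After a small isotopy of the square, the homotopy parameter is a Morse function on this curve, with critical points and double points on distinct levels. Critical points give operation 2, double points give operation 3, and the intervals between them give operation 1. ∎

**Example.** Take a braid which meets the cylinder $\{|w|\le\varepsilon,\ |z|\le3\}$ exactly in the arc $w=\varepsilon e^{iNs}$, $z=s$, $|s|\le3$, where $mN+k>0$. On the strip $|\tau|\le1$ choose a smooth function $H_1$ with the same zero and the same argument as $H$, such that $|H_1|\le1$, $H_1=H$ near $0$, and $H_1=1$ for $|\psi|\ge2$. For $(\tau_1,\tau_2,c)$ in the unit ball, replace the arc by
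$$w=\varepsilon e^{iNs}\,H_1(\tau_1+i(s-c))\,H_1(\tau_2+i(s+c)).$$
These links are monotone. The family is invariant under the half-turn $(\tau_1,\tau_2,c)\mapsto(\tau_2,\tau_1,-c)$, so it descends to the quotient, which is a 3-ball $P$.

The two fixed points on the boundary sphere correspond to braids. Hence the quotient family can be smoothed without changing it near the wall in $\partial P$. Over the sphere, the two factors $H_1$ never vanish at the same $s$. So we obtain a Markov family over $\partial P$. Its wall is the image of the great circles $\tau_1=0$ and $\tau_2=0$, which is a figure eight with one double point.

Suppose this boundary family extended to a Markov family over $P$. The unordered pairs of distinct points of $W$ with the same projection to $P$ would then form a compact 1-manifold with exactly one boundary point. This is impossible, so Theorem 2(b) fails for $\dim P=3$.

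## Appendix. Comparison with the Topological Markov Theorem

The classical statement involves no contact geometry on the braid side. Theorem 1 can be put in a similar form. Let $\mathcal B_\infty$ be the space of all smooth embeddings $S\to M$ with $\theta'>0$ outside $B$ and $z'>0$ on $B$. Apart from the open book, its definition uses only a field of planes transverse to $B$.

**Proposition A.** *The inclusion $\mathcal B\subset\mathcal B_\infty$ is a weak homotopy equivalence. Hence $\mathcal T$ and $\mathcal B_\infty$ have the same weak homotopy type.*

*Proof.* Let $\beta=f(r)\,d\theta$, where now $f=r^2$ near $0$, $f$ is nondecreasing, and $f=1$ for $r\ge1$. By (6), all the forms $\alpha+K\beta$, $K\ge0$, are contact. As in Lemma 6, the Gray diffeomorphisms $G_K$ fix $B$ and preserve $\theta$. They also preserve the contact planes along $B$, and so they act on $\mathcal B_\infty$. In $\mathbb R^3$, use $G_K(w,z)=(\sqrt{1+K}\,w,z)$ instead.

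The set $G_K^{-1}\mathcal B$ consists of the links in $\mathcal B_\infty$ which are transversal for $\alpha+K\beta$ (in $\mathbb R^3$, for $dz+(1+K)r^2d\theta$). These open sets increase with $K$ and exhaust $\mathcal B_\infty$. Thus a compact family lies in one of them. The isotopy $G_{tK}$, $0\le t\le1$, carries it into $\mathcal B$, and maps $\mathcal B$ into itself at all times. ∎

Theorem 1 is nevertheless a contact phenomenon: its direct analogue for smooth knots is false.

**Proposition B.** *For any open book on $S^3$, the inclusion of the space of smooth parameterized knots with $\theta'>0$ outside $B$ into the space of all smooth parameterized knots is not a weak homotopy equivalence.*

*Proof.* Send a knot to its unit tangent vector at $s=0$. This map to $S^3\times S^2$ has a section given by great circles, so it is nonzero on $H_5$. Its restriction to the subspace misses all vectors with $d\theta<0$, so it is zero on $H_5$. ∎

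We leave two problems open.

**P1.** *Construct from the braid groups a combinatorial category whose classifying space is weakly equivalent to $\mathcal T$.* The Example indicates that commuting Markov moves will not suffice.

**P2.** *Does Theorem 1 hold for Birkhoff sections of Reeb flows which have negatively oriented boundary components?*

## References

1. K. Baker, J. Etnyre, J. Van Horn-Morris, *Cabling, contact structures and mapping class monoids*, J. Differential Geom. **90** (2012), 1–80.
2. D. Bennequin, *Entrelacements et équations de Pfaff*, Astérisque **107–108** (1983), 87–161.
3. J. Cerf, *La stratification naturelle des espaces de fonctions différentiables réelles et le théorème de la pseudo-isotopie*, Publ. Math. IHÉS **39** (1970), 5–173.
4. D. Gay, J. Licata, *Morse structures on open books*, arXiv:1508.05307.
5. E. Giroux, *Géométrie de contact: de la dimension trois vers les dimensions supérieures*, Proc. ICM (Beijing, 2002), vol. II, 405–414.
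6. S. Orevkov, V. Shevchishin, *Markov theorem for transversal links*, J. Knot Theory Ramifications **12** (2003), 905–913.
7. E. Pavelescu, *Braiding knots in contact 3-manifolds*, arXiv:0902.3715.
8. M. Shub, *Global Stability of Dynamical Systems*, Springer, 1987.
9. I. So, *A transverse braiding theorem with rational open book decomposition*, arXiv:2503.18106.
10. N. Wrinkle, *The Markov theorem for transverse knots*, arXiv:math/0202055.
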